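\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\KR}{\mathbf{KR}}
\newcommand{\kr}{\mathbf{kr}}
\newcommand{\KW}{\mathbf{KW}}
\newcommand{\kw}{\mathbf{kw}}
\newcommand{\MZ}{\mathbf M\underline{\Z}}
\newcommand{\HZ}{\mathbf H\Z}
\newcommand{\W}{\mathbf W}
\newcommand{\vf}{\widetilde f_0}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
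\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{A Motivic Spectral Sequence for Hermitian $K$-Theory of Schemes with Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a perfect field of characteristic not $2$, we compute all slices of the
very effective cover of the $C_2$-equivariant motivic spectrum $\KR$: each is a
single suspension of Bredon motivic cohomology. This gives a multiplicative
spectral sequence from the Bredon motivic cohomology of a smooth scheme with
involution to its Hermitian $K$-theory, the algebraic counterpart of Dugger's
spectral sequence for Real $K$-theory. It converges over fields of finite
$2$-cohomological dimension, and with $\Z/2^\nu$ coefficients over fields of
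finite virtual $2$-cohomological dimension. In characteristic zero, cdh descent
extends it to the homotopy Hermitian $K$-theory of singular schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological $K$-theory is computable because the Atiyah--Hirzebruch spectral
sequence assembles it from singular cohomology. Beilinson predicted that
algebraic $K$-theory is assembled in the same way from motivic cohomology.
Following work of Bloch and Lichtenbaum on fields, Friedlander and Suslin
constructed such a spectral sequence for smooth varieties \cite{FS}. Voevodsky
proposed to obtain it from the slice filtration of the motivic $K$-theory
spectrum \cite{Voe02}, and Levine carried this out \cite{Lev}. Together with the
norm residue theorem, it is the source of most computations of higher $K$-groups.

For spaces with involution, the role of $K$-theory is played by Atiyah's Real
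$K$-theory. Dugger \cite{Dug} showed that its connective cover sits in a cofiber
sequence $S^{1+\sigma}\wedge kr\to kr\to H\underline\Z$, and so obtained a
spectral sequence starting from Bredon cohomology.

Both ends of Dugger's spectral sequence have algebraic counterparts. Hu, Kriz
and Ormsby \cite{HKO} introduced a $C_2$-equivariant motivic spectrum $\KR$
representing the Hermitian $K$-theory of schemes with involution. Building on
Schlichting \cite{Sch} and Xie \cite{Xie}, Carmody \cite{Car} constructed $\KR$
as an $E_\infty$-ring over general bases, showed that it is stable under base
change, and deduced cdh descent. At the other end, Heller, Voineagu and
{\O}stv{\ae}r defined Bredon motivic cohomology in terms of equivariant
algebraic cycles. They proved a cancellation theorem and a
Beilinson--Lichtenbaum theorem for it, and represented it by a spectrum $\MZ$
\cite{HVO15,HVO19}. This paper supplies the spectral sequence that connects the
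two theories.

The closest earlier results concern the trivial involution, that is, the
ordinary motivic spectrum $\mathbf{KQ}$. R\"ondigs and {\O}stv{\ae}r computed
its slices \cite{RO} and Bachmann its very effective slices \cite{Bac17}.
Ananyevskiy, R\"ondigs and {\O}stv{\ae}r computed the slices of its very
effective cover $\mathbf{kq}$ \cite{ARO}. See \cite{Bac22,KRO} for extensions to
Dedekind bases. The slices of $\mathbf{kq}$ are sums of more and more
Eilenberg--MacLane spectra. We will see that each of these sums is the fixed
point spectrum of one suspension of $\MZ$. We know of no earlier computation of
the slices when the involution is allowed to be nontrivial.

\subsection{Outline}

Throughout, $k$ is a perfect field of characteristic not $2$, and $C_2$-schemes
are quasi-projective over $k$.

Section \ref{sec:fields} defines the effective covers $f_n$, the slices $s_n$
and the very effective cover $\vf$ in $\SH^{C_2}(k)$. It shows that they can be
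computed after restriction to fields with involution. This is a form of the
isotropy separation used in \cite{HVO19,GH}, and its essential input is the tom
Dieck splitting of Gepner and Heller.

Section \ref{sec:bredon} gives a criterion for recognizing $\MZ$. It identifies
$\MZ$ with the localization of the sphere that kills both $T$ and $T^\sigma$.
That $\MZ$ is a zero slice of the equivariant sphere was announced by Heller and
{\O}stv{\ae}r; see the introduction of \cite{HVO19}. We prove the version we
need and claim no priority for it.

Section \ref{sec:herm} collects what we need from Hermitian $K$-theory. The
geometric input is that Hermitian forms of a given rank are parametrized by the
quotient of an open subset of affine space by a group which is itself open in
affine space.

Section \ref{sec:slices} proves the main result, Theorem \ref{thm:slices}. Put
$\kr=\vf\KR$ and $S^{n+n\sigma,n}=S^{n\sigma}\wedge\Gm^{\wedge n}$.

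\begin{theorem}
There is a cofiber sequence
\[
S^{1+\sigma,1}\wedge\kr\xrightarrow{\ \beta\ }\kr\longrightarrow\MZ
\]
in $\SH^{C_2}(k)$. For all $n\ge0$ we have
$f_n\kr\simeq S^{n+n\sigma,n}\wedge\kr$ and
$s_n\kr\simeq S^{n+n\sigma,n}\wedge\MZ$.
\end{theorem}

Section \ref{sec:conv} proves that the slice tower converges, using the Milnor
conjectures and the exact triangle for the Witt groups of a quadratic extension.
Section \ref{sec:ss} then deduces the following (Theorems \ref{thm:ss} and
\ref{thm:sing}).

\begin{theorem}
For every smooth $C_2$-scheme $X$ there is a multiplicative spectral sequence
\[
E_1^{n,i}=H_{C_2}^{\,n-i+n\sigma,\;n}(X,\underline\Z)\ \Longrightarrow\
\pi_i\kr(X),
\]
and $\pi_i\kr(X)=GW_i(X)$ for $i\ge0$. Its Tate twists compute the groups
$GW_i^{[r]}(X)$ for all $i,r\in\Z$. It converges strongly if $\cd_2k<\infty$. It
converges strongly with $\Z/2^\nu$ coefficients if $\vcd_2k<\infty$. In
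characteristic zero the same holds for singular $X$, with homotopy Hermitian
$K$-theory and cdh Bredon motivic cohomology.
\end{theorem}

No hypothesis is made on the fixed locus, and no prime is inverted. We do not
treat mixed characteristic, or singular schemes in positive characteristic, and
we do not compute the differentials.

\section{Equivariant Motivic Spectra and Fields with Involution}\label{sec:fields}

This section reduces questions about $C_2$-equivariant motivic spectra to
questions about ordinary motivic spectra over fields.

\begin{notation}
We work in the $\infty$-category $\SH^{C_2}(k)$ of \cite{Hoy17}. We omit
$\Sigma^\infty$, write $\map$ for mapping spectra, and put $E(X)=\map(X_+,E)$.
Let $\Gm$ be pointed at $1$, with trivial action, and let $T=S^1\wedge\Gm$. Let
$U$ be $\A^1\smallsetminus0$ with the action $x\mapsto-x$. Put
\[
T^\sigma=\cofib(U_+\to\one),\qquad S^\sigma=\cofib(C_{2+}\to\one),
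\]
and let $a:\one\to S^\sigma$ be the canonical map. These spheres are invertible,
and the objects $T^i\wedge T^{j\sigma}\wedge X_+$, for $X$ smooth and
$i,j\in\Z$, are compact generators. The object $C_{2+}$ is self-dual, and
$C_{2+}\wedge S^\sigma\simeq\Sigma C_{2+}$. As in \cite{HVO19},
\[
S^{i+j\sigma,n}=S^{i-n}\wedge S^{j\sigma}\wedge\Gm^n .
\]
We abbreviate $P=S^{1+\sigma,1}=S^\sigma\wedge\Gm$.
\end{notation}

\subsection{Effective Covers}

\begin{definition}
An object of $\SH^{C_2}(k)$ is \emph{$n$-effective} if it lies in the localizing
subcategory generated by the $T^n\wedge X_+$, with $X$ a smooth $C_2$-scheme.
\emph{Effective} means $0$-effective. An object is \emph{very effective} if it
lies in the subcategory generated by the $X_+$ under colimits and extensions.
The corresponding colocalizations are denoted $f_n$ and $\vf$, and
$s_n=\cofib(f_{n+1}\to f_n)$. We use the same terms for ordinary motivic spectra
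and $S^1$-spectra.
\end{definition}

Thus a map $E'\to E$ is the very effective cover exactly when $E'$ is very
effective and the cofiber $Q$ satisfies $\pi_iQ(X)=0$ for all $i\ge0$ and all
smooth $X$.

Let $\omega^\infty E$ denote the motivic $S^1$-spectrum $Y\mapsto E(Y)$
underlying $E\in\SH(K)$. The functor $\omega^\infty$ is conservative on effective
spectra. We use the following results.

\begin{enumerate}
\item[(M1)] Let $K$ be perfect. The category $\SH(K)$ has Morel's homotopy
$t$-structure, for which $\Gm\wedge-$ is $t$-exact. Its heart consists of
homotopy modules, and exactness there is detected on finitely generated
extensions of $K$ \cite{Mor}. Very effective spectra are connective, and
$\vf\simeq f_0\tau_{\ge0}$. In particular $\omega^\infty\vf E$ is the
Nisnevich-local connective cover of $\omega^\infty E$ \cite{Bac17}.
\item[(M2)] Let $K$ be perfect. Then $\omega^\infty$ preserves $1$-effective
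objects, so $\omega^\infty s_0E\simeq s_0\omega^\infty E$ for effective $E$
\cite{Lev,BE}. Moreover $s_0\one=\HZ$ is motivic cohomology \cite{Voe04,Lev}.
This last statement extends to all fields by base change. Recall that
$\omega^\infty\HZ$ is the constant sheaf $\Z$.
\item[(M3)] If $K$ has characteristic $p>0$ and perfect closure $K'$, then
$\SH(K)[1/p]\to\SH(K')[1/p]$ is an equivalence \cite{EK}.
\end{enumerate}

\subsection{Restriction to Fields}

\begin{definition}
A \emph{test pair} $L/K$ consists of a field extension $K$ of $k$ and one of the
following $K$-algebras with involution:
\begin{itemize}
\item $L=K$ with the identity (a \emph{trivial} pair);
\item $L=K[x]/(x^2-\delta)$, $\delta\in K^\times$, with $x\mapsto-x$ (a
\emph{quadratic} pair, possibly split).
\end{itemize}
For $E\in\SH^{C_2}(k)$ define $E_{L/K}\in\SH(K)$ as follows. For a trivial pair
it is the base change to $K$ of the fixed point spectrum $E^{C_2}\in\SH(k)$. For
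a quadratic pair, restrict $E$ to $\SH^{C_2}(U)\simeq\SH(U/C_2)$ and pull back
along $\delta:\Spec K\to U/C_2$. The \emph{underlying spectrum} of $E$ is
$E^e=E_{k\times k/k}$.
\end{definition}

For a quadratic pair, $(-)_{L/K}$ is symmetric monoidal and sends $T^\sigma$ to
$T$. For any pair there is a unit map $\one_K\to\one_{L/K}$.

Since $k$ is perfect, $K$ is a filtered union of smooth $k$-algebras. For a
smooth affine $K$-scheme $Y$, the scheme $Y_L$ is therefore a cofiltered limit
of smooth affine $C_2$-schemes $X_\alpha$ over $k$. Continuity of $\SH$
\cite[Appendix C]{Hoy14} gives
\begin{equation}\label{eq:cont}
E_{L/K}(Y)\simeq\colim_\alpha E(X_\alpha).
\end{equation}

\begin{lemma}\label{lem:commute}
The functor $(-)_{L/K}$ preserves colimits and commutes with $\Gm\wedge-$, with
each $f_n$, and with $\vf$.
\end{lemma}

\begin{proof}
The first two assertions are clear for quadratic pairs. They hold for
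$(-)^{C_2}$ because it is right adjoint to a symmetric monoidal functor that
preserves compact objects.

Next, $(X_+)_{L/K}$ is very effective for every smooth $X$. For a quadratic pair
it is the suspension spectrum of the smooth $K$-scheme $(X\times\Spec L)/C_2$.
For a trivial pair we use the tom Dieck splitting \cite[Theorem 1.1]{GH}:
\[
(\Sigma^\infty X_+)^{C_2}\simeq\Sigma^\infty(X^{C_2})_+\ \oplus\
\colim_m\Sigma^\infty\big((X\times(\A^m\smallsetminus0))/C_2\big)_+ ,
\]
where $C_2$ acts on $\A^m$ by $-1$. So $(-)_{L/K}$ preserves $n$-effective and
very effective objects. By \eqref{eq:cont} it also preserves the right
orthogonals of these subcategories. Hence it commutes with the covers.
\end{proof}

\begin{lemma}\label{lem:coniveau}
Let $E\in\SH^{C_2}(k)$ and let $X$ be a smooth $C_2$-scheme of dimension at most
$d$.
\begin{enumerate}
\item If the action on $X$ is free or trivial, then $E(X)$ has a finite
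filtration with layers
\[
\bigoplus_{x}\map\big(T^q,E_{L_x/\kappa(x)}\big),\qquad 0\le q\le d .
\]
Here $x$ runs over the points of codimension $q$ in $X/C_2$, and $\Spec L_x$ is
the fiber of $X$ over $x$.
\item If $E(X')$ is $m$-connective for all smooth $X'$ of dimension at most $d$
with free or trivial action, then $E(X)$ is $(m-1)$-connective. In particular,
if all these $E(X')$ vanish, then so does $E(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter $E(X)$ by the codimension of supports in the smooth scheme $X/C_2$.
As $k$ is perfect, an integral closed subscheme of codimension $q$ has a dense
open subscheme $Z$ which is smooth with trivial normal bundle. Let
$\widetilde Z$ be its preimage in $X$. Equivariant homotopy purity
\cite[\S3]{Hoy17} identifies cohomology with supports in $\widetilde Z$ with
$\map(T^q\wedge\widetilde Z_+,E)$. Now shrink $Z$ and use \eqref{eq:cont}.

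(2) The fixed locus $Z=X^{C_2}$ is smooth, and $C_2$ acts by $-1$ on its normal
bundle $N$. There are cofiber sequences
\[
(X\smallsetminus Z)_+\to X_+\to\Th(N),\qquad
(N\smallsetminus0)_+\to Z_+\to\Th(N),
\]
the first by purity. The actions on $X\smallsetminus Z$ and $N\smallsetminus0$
are free.
\end{proof}

\begin{lemma}\label{lem:conservative}
If $E_{L/K}=0$ for all test pairs, then $E=0$.
\end{lemma}

\begin{proof}
Put $E_{ij}=T^i\wedge T^{j\sigma}\wedge E$. For a quadratic pair,
$(E_{ij})_{L/K}\simeq T^{i+j}\wedge E_{L/K}=0$. By Lemma
\ref{lem:coniveau}(1), $E_{ij}$ vanishes on all free smooth schemes. The fiber
sequence
\[
E_{i,j-1}(X)\to E_{ij}(X)\to E_{ij}(X\times U)
\]
then shows that $E_{ij}(X)\simeq E_{i0}(X)$ for all smooth $X$. Finally,
$E_{i0}(X)=0$ by Lemma \ref{lem:coniveau}.
\end{proof}

The next lemma will let us work over perfect fields without inverting the
characteristic.

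\begin{lemma}\label{lem:perfect}
Let $K$ have characteristic $p>2$ and perfect closure $K'$. Suppose that
$D\in\SH(K)$ is annihilated by an element of rank $2$ in
$\pi_0\one(K)=GW_0(K)$. Then $\map(A,D)\to\map(A_{K'},D_{K'})$ is an equivalence
for all $A\in\SH(K)$. The hypothesis holds for $D=E_{L/K}$ whenever $L/K$ is
quadratic and $E^e=0$.
\end{lemma}

\begin{proof}
Since $K$ is not formally real, the elements of rank zero in $GW_0(K)$ are
nilpotent. So a power of $2$ annihilates $D$. Then $p$ is invertible on $D$, and
(M3) applies.

If $L/K$ is quadratic, the pullback of $E_{L/K}$ to $\Spec L$ is the base change
of $E^e$. So $E^e=0$ implies $\Spec L_+\wedge D=0$. The Euler characteristic
$\one\to\Spec L_+\to\one$ therefore annihilates $D$, and it has rank $2$.
\end{proof}

\section{Recognizing Bredon Motivic Cohomology}\label{sec:bredon}

Let $\Z_{tr,C_2}(Y)$ be the presheaf of $C_2$-invariant finite correspondences
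to $Y$. The ring spectrum $\MZ$ of \cite[\S3.2]{HVO19} is the
$(T\wedge T^\sigma)$-spectrum with terms
$\Z_{tr,C_2}(T^m\wedge T^{m\sigma})$. Bredon motivic cohomology is
\[
H_{C_2}^{i+j\sigma,n}(X,\underline\Z)=[X_+,S^{i+j\sigma,n}\wedge\MZ].
\]
This section shows that $\MZ$ is determined by its restrictions to test pairs.

\begin{definition}
A map $\one\to E$ in $\SH^{C_2}(k)$ has \emph{property \textup{(Z)} at $L/K$} if
the composite $\one_K\to\one_{L/K}\to E_{L/K}$ exhibits $E_{L/K}$ as
$s_0\one_K$. It has \emph{property \textup{(Z)}} if this holds at every test
pair.
\end{definition}

\begin{lemma}\label{lem:MZ}
The unit $\one\to\MZ$ has property \textup{(Z)}.
\end{lemma}

\begin{proof}
Suppose $C_2$ acts freely on $X$. By \'etale descent of cycles, invariant finite
correspondences from $X$ to $Y$ are the same as cycles on $(X\times Y)/C_2$ that
are finite and equidimensional over $X/C_2$. For a quadratic pair, the regular
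representation descends to a two-dimensional $K$-vector space. So $\MZ_{L/K}$ is
the $T^2$-spectrum with terms $\Z_{tr}(T^{2m})$, which is $\HZ$ with its usual
unit.

For trivial pairs it suffices to treat $k/k$. The representability theorem of
\cite[\S3.2]{HVO19}, a consequence of equivariant cancellation, says that for
$m\ge0$ the canonical map
\[
\Z_{tr,C_2}(T^m)\to\Omega^\infty(T^m\wedge\MZ)
\]
identifies the homotopy groups of the target with the equivariant Nisnevich
hypercohomology of the Suslin complex of the source. On schemes with trivial
action, all correspondences to $T^m$ are invariant, and equivariant Nisnevich
cohomology is ordinary Nisnevich cohomology. These maps commute with the bonding
maps. They therefore give a unital equivalence $\HZ\to\MZ^{C_2}$.
\end{proof}

Let $\mathcal N$ be the localizing subcategory generated by the $T\wedge X_+$ and
the $T^\sigma\wedge X_+$, with $X$ smooth. Let $\Lambda$ be the localization onto
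its right orthogonal $\mathcal N^\perp$. As $\mathcal N$ is a tensor ideal of the
effective category, $\Lambda$ preserves effective objects and is a symmetric
monoidal localization of that category.

\begin{proposition}\label{prop:recognize}
If $\one\to E$ has property \textup{(Z)}, then it is equivalent to
$\one\to\Lambda\one$. In particular $E\simeq\Lambda\one\simeq\MZ$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:commute} and \ref{lem:conservative}, the map $f_0E\to E$ is an
equivalence. So $E$ is effective.

We show that $E\in\mathcal N^\perp$. The spectrum $\map(T^q,E_{L/K})$ is zero for
$q>0$, and for $q=0$ it is $\Z$, generated by the unit. Lemma
\ref{lem:coniveau} applied to $T^{-1}\wedge E$ gives $\map(T\wedge X_+,E)=0$ for
all $X$.

Now let $X$ have free or trivial action and connected quotient. Lemma
\ref{lem:coniveau}(1) gives $E(X)=\Z$, generated by the unit. The scheme
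$X\times U$ is free and has connected quotient, so $E(X)\to E(X\times U)$ is an
equivalence. Thus $T^{-\sigma}\wedge E$ vanishes on smooth schemes with free or
trivial action. By Lemma \ref{lem:coniveau}(2) it vanishes on all smooth schemes.

We obtain a map $\Lambda\one\to E$ under $\one$. Its cofiber $E'$ is effective
and lies in $\mathcal N^\perp$. For a quadratic pair, $(-)_{L/K}$ takes
$\mathcal N$ to $1$-effective spectra. By \eqref{eq:cont} it takes
$\mathcal N^\perp$ to their right orthogonal. Hence
$(\Lambda\one)_{L/K}=s_0\one_K$, and $E'_{L/K}=0$. So $E'$ vanishes on free
schemes. Since $\map(T^\sigma\wedge X_+,E')=0$, we get
$E'(X)\simeq E'(X\times U)=0$ for every smooth $X$. As $E'$ is effective, it is
zero.
\end{proof}

\section{Hermitian Forms and the Spectrum $\KR$}\label{sec:herm}

This section recalls the properties of $\KR$ that we use. It then computes the
zero slice of the very effective cover over a perfect field with involution.

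\subsection{Periodicity}

For a scheme $X$ with involution, $GW^{[r]}(X)$ is the Grothendieck--Witt
spectrum of strictly perfect complexes with the $r$-th shifted duality
\cite[\S3]{Car}. It depends only on $r$ modulo $4$. We write $\KR$ for Carmody's
spectrum $\KR^{\mathrm{alg}}$ over $k$.

\begin{enumerate}
\item[(K1)] $\KR$ is an $E_\infty$-ring, and $T\wedge T^\sigma\wedge\KR\simeq\KR$
as modules. For smooth $X$ there are natural equivalences
$(T^r\wedge\KR)(X)\simeq GW^{[r]}(X)$, compatible with cup products. This is
\cite[\S5]{Car}, together with homotopy invariance on regular schemes
\cite[Theorem 7.5]{Xie} and the vanishing of their negative $K$-groups. We have
$GW^{[r]}(C_2\times X)\simeq K(X)$, and restriction along $C_2\times X\to X$ is
the forgetful map $F$.
\item[(K2)] There is a natural cofiber sequence
$GW^{[r-1]}(X)\xrightarrow{F}K(X)\to GW^{[r]}(X)$ \cite[Theorem 6.1]{Sch}. It
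comes from tensoring the category of perfect complexes with a fixed exact
sequence of dg categories with duality, so it is linear for cup products.
\item[(K3)] For $i<0$, the group $GW^{[r]}_i(X)$ is Balmer's Witt group
$W^{r-i}(X)$ \cite[Proposition 6.3]{Sch}. The unit of $\KR^{C_2}=\mathbf{KQ}$
sends $\langle u\rangle$ to $\langle u\rangle$, and sends the Hopf map $\eta$ to
a generator of $[\Gm,\KR]=GW^{[-1]}_{-1}(k)\cong W(k)$; see \cite[\S3]{RO}.
\item[(K4)] For affine $X$, the connective cover of $GW(X)$ is the group
completion of the groupoid $\Herm(X)$ of nondegenerate Hermitian vector bundles
\cite[Appendix A]{Sch}.
\end{enumerate}

Since $GW$ commutes with filtered colimits of rings with involution,
\eqref{eq:cont} gives $\KR_{L/K}(Y)\simeq GW(Y_L)$ for smooth $K$-schemes $Y$.

The following periodicity is due to Hu, Kriz and Ormsby \cite{HKO}. We derive the
multiplicative form that we need.

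\begin{lemma}\label{lem:bott}
There is a unit $\beta\in[P,\KR]$ such that $a\beta=\eta$ in $[\Gm,\KR]$.
\end{lemma}

\begin{proof}
Use the cofiber sequence defining $S^\sigma$ and the equivalence
$\Gm^{-1}\simeq\Sigma T^{-1}$. By (K1) and (K2),
\[
\map(P\wedge X_+,T^r\wedge\KR)\simeq
\cofib\big(GW^{[r-1]}(X)\xrightarrow{F}K(X)\big)\simeq GW^{[r]}(X).
\]
This is natural in $X$ and linear for cup products. Let $\beta$ correspond to
$1\in GW_0(k)$. On homotopy groups, the inverse of the displayed equivalence is
then multiplication by $\beta$. By (K1) the objects $T^{-r}\wedge X_+$ detect
equivalences of $\KR$-modules, so $\beta$ is a unit.

The map $a:[P,\KR]\to[\Gm,\KR]$ is surjective because $K_{-1}(k)=0$. So $a\beta$
and $\eta$ both generate $W(k)$, and they differ by a unit of $W(k)$. Lift this
unit to an element of rank one in $GW_0(k)=\Z\times_{\Z/2}W(k)$. The lift is a
unit, and we multiply $\beta$ by it.
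\end{proof}

\begin{definition}
Let $\kr=\vf\KR$. It is an $E_\infty$-ring, because very effective objects are
closed under smash products. Since $P$ is very effective, $\beta$ lifts uniquely
to $\beta\in[P,\kr]$.
\end{definition}

Put $S^{\infty\sigma}=\colim_mS^{m\sigma}$, the colimit taken along $a$.

\begin{lemma}\label{lem:sigma}
For $0\le m\le\infty$, the map $S^{m\sigma}\wedge\kr\to S^{m\sigma}\wedge\KR$ is
the very effective cover.
\end{lemma}

\begin{proof}
The source is very effective. Let $Q=\cofib(\kr\to\KR)$. By Lemma
\ref{lem:commute} and (M1), $\omega^\infty Q^e$ is the Nisnevich-local truncation
$\tau_{<0}$ of algebraic $K$-theory on smooth schemes, which is zero. For finite
$m$ and smooth $X$, self-duality of $C_{2+}$ now gives
\[
(C_{2+}\wedge S^{m\sigma}\wedge Q)(X)\simeq\Sigma^mQ^e(X)=0 .
\]
Hence $Q(X)\to(S^{m\sigma}\wedge Q)(X)$ is an equivalence for all $m\le\infty$.
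Its source has no homotopy in degrees $\ge0$.
\end{proof}

\subsection{The Stack of Hermitian Forms}

The use of rationality to compute zero slices goes back to \cite{Voe04,Lev}. The
argument below is in the spirit of \cite{BE}.

\begin{proposition}\label{prop:rational}
Let $L/K$ be a test pair with $K$ perfect. Then the unit induces an equivalence
$s_0\one_K\to s_0(\kr_{L/K})$.
\end{proposition}

\begin{proof}
Call a map of presheaves of spaces on smooth $K$-schemes a \emph{birational
equivalence} if the induced map of motivic $S^1$-spectra has $1$-effective
cofiber. This class contains the motivic equivalences. It is closed under
composition, colimits and finite products. It also contains every dense open
immersion of smooth schemes: stratify the complement by smooth subschemes with
trivial normal bundles, and apply purity. So a nonempty open subset of an affine
space is birationally equivalent to the point.

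Let $\Herm_n(Y)$ be the groupoid of nondegenerate Hermitian bundles of rank $n$
on $Y_L$. Let $H_n$ be the $K$-scheme of invertible Hermitian $n\times n$
matrices over $L$, and let $G_n$ be the Weil restriction of $GL_{n,L}$ to $K$.
Both are nonempty open subsets of affine spaces over $K$.

A bundle of constant rank on $Y_L$ is free Zariski-locally on $Y$, because $Y_L$
is finite over $Y$. Hence the map from the action groupoid
\[
\colim_{[r]\in\Delta^{\mathrm{op}}}G_n^r\times H_n\longrightarrow\Herm_n
\]
is a Zariski-local equivalence. It follows that $\Herm_n\to*$ is a birational
equivalence. So is the rank map of $E_\infty$-monoids
$M=\coprod_n\Herm_n\to\mathbb N$.

The connective spectrum associated with $M$ is
$\colim_m\Sigma^{-m}\Sigma^\infty B^mM$. Each iterated bar construction $B^mM$ is
functorially a colimit of finite powers of $M$. Thus the map from this spectrum
to $\Z$ has $1$-effective cofiber. By Lemma \ref{lem:commute}, (M1) and (K4), the
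Nisnevich sheafification of this spectrum is $\omega^\infty\kr_{L/K}$. The sheaf
$\Z$ is right orthogonal to $1$-effective objects. Using (M2), we conclude that
the rank gives an equivalence
\[
\omega^\infty s_0(\kr_{L/K})\simeq s_0\,\omega^\infty\kr_{L/K}\simeq\Z .
\]
The unit has rank one, so
$\omega^\infty s_0\one_K\to\omega^\infty s_0(\kr_{L/K})$ is the identity of $\Z$.
Both spectra are effective, so the result follows.
\end{proof}

\section{The Slices of $\kr$}\label{sec:slices}

We now prove the main theorem. On fixed points, it amounts to the description of
$\mathbf{kq}$ given in \cite{ARO}.

\begin{theorem}\label{thm:slices}
There is a cofiber sequence
\[
P\wedge\kr\xrightarrow{\ \beta\ }\kr\longrightarrow\MZ ,
\]
in which the second map is a ring map. For $n\ge0$, the map
$\beta^n:P^n\wedge\kr\to\kr$ is the $n$-effective cover. Consequently
$s_n\kr\simeq S^{n+n\sigma,n}\wedge\MZ$, and the graded ring $s_*\kr$ is
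$\MZ[\beta]$.
\end{theorem}

\begin{proof}
Let $C$ be the cofiber of $\beta$. It is effective. We show that $\one\to C$ has
property (Z).

\emph{Perfect fields.} Let $L/K$ be a test pair with $K$ perfect. Let
$\mathcal V\subset\SH(K)$ consist of the objects $\Gm\wedge A$ with $A$ very
effective. By (M1), the colocalization of $E\in\SH(K)$ onto $\mathcal V$ is
\[
\Gm\wedge\vf(\Gm^{-1}\wedge E)\simeq
\Gm\wedge f_0(\Gm^{-1}\wedge\tau_{\ge0}E)\simeq f_1\tau_{\ge0}E\simeq f_1\vf E .
\]
For $E=\KR_{L/K}$, the last expression is $f_1(\kr_{L/K})$. For
$E=(P\wedge\KR)_{L/K}$, Lemmas \ref{lem:commute} and \ref{lem:sigma} show that
the first expression is $(P\wedge\kr)_{L/K}$. The equivalence
$\beta:P\wedge\KR\to\KR$ therefore induces an equivalence
\[
(P\wedge\kr)_{L/K}\xrightarrow{\ \sim\ }f_1(\kr_{L/K}).
\]
Its composite to $\kr_{L/K}$ is multiplication by $\beta$. Indeed, the source is
very effective, and the two maps agree after composition to $\KR_{L/K}$. Thus
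$C_{L/K}\simeq s_0(\kr_{L/K})$, and Proposition \ref{prop:rational} gives
property (Z) at $L/K$.

\emph{Imperfect fields.} For trivial pairs, property (Z) follows by base change
from $k/k$. Consider the two objects
\[
E_1=f_1C,\qquad E_2=s_0\cofib(\one\to C).
\]
By Lemma \ref{lem:commute}, property (Z) holds at a quadratic pair $L/K$ if and
only if $(E_1)_{L/K}=(E_2)_{L/K}=0$. We know this when $K$ is perfect. In
particular $E_1^e=E_2^e=0$. Lemma \ref{lem:perfect} now gives the vanishing for
all $K$.

Proposition \ref{prop:recognize} shows that $C\simeq\Lambda\one\simeq\MZ$. As
$P\wedge\kr\in\mathcal N$, the map $\kr\to C$ is the localization
$\kr\to\Lambda\kr$, and so is a ring map. The ring structure on $C$ agrees with
that of $\MZ$, since $\Lambda\one$ is the unit of the localized category.

Finally, $P^n\wedge\kr$ is $n$-effective. The cofiber of $\beta^n$ is a finite
extension of the objects $P^m\wedge\MZ$ with $0\le m<n$. For such $m$,
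\[
\map(T^n\wedge X_+,P^m\wedge\MZ)\simeq
\Sigma^{-m}\map(T^{n-m}\wedge S^{-m\sigma}\wedge X_+,\MZ)=0 ,
\]
because $S^{-\sigma}$, the fiber of a map $\one\to C_{2+}$, is effective. So
$\beta^n$ is the $n$-effective cover. The slice filtration is compatible with
smash products, and we have just seen that $s_n\kr$ is the free $s_0\kr$-module
on $\beta^n$.
\end{proof}

\section{Convergence}\label{sec:conv}

Write $F^n=f_n\kr=P^n\wedge\kr$. This section shows that in each degree the tower
$F^n(X)$ is eventually governed by powers of the fundamental ideal in Witt
groups. We then control those by Galois cohomology.

Let $\rho=[-1]:\one\to\Gm$, and let $h=1+\langle-1\rangle$. Recall that
$h=2+\eta\rho$ and $h\eta=0$ \cite{Mor}. Put
\[
\KW=S^{\infty\sigma}\wedge\KR,\qquad\kw=S^{\infty\sigma}\wedge\kr .
\]
By Lemma \ref{lem:bott}, $\KW\simeq\KR[\eta^{-1}]$. By (K2) and (K3), we have
$\pi_j\KW(X)=W^{-j}(X)$ for smooth $X$. By Lemma \ref{lem:sigma}, $\kw=\vf\KW$.
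As $h$ annihilates $\KW$, it also annihilates $\kw$.

Since $a$ is an equivalence on $\kw$, we may identify
$S^{\infty\sigma}\wedge F^n$ with $\Gm^n\wedge\kw$. Under this identification,
the transition maps of the tower become multiplication by $a\beta=\eta$.

\begin{lemma}\label{lem:compare}
If $X$ is smooth of dimension at most $d$, then the fiber of
$F^n(X)\to(\Gm^n\wedge\kw)(X)$ is $(n-d)$-connective.
\end{lemma}

\begin{proof}
The fiber of $F^n\to S^{\infty\sigma}\wedge F^n$ has an exhaustive increasing
filtration with layers $C_{2+}\wedge S^{m\sigma}\wedge F^n$, $m\ge0$. The value
of such a layer on $X$ is $\Sigma^{m+n}(\Gm^n\wedge\kr^e)(X)$. The spectrum
$\Gm^n\wedge\kr^e$ is connective, and $X$ has Nisnevich cohomological dimension
at most $d$.
\end{proof}

We treat two cases at once:
\begin{itemize}
\item $V=\one$ and $c(K)=\cd_2K$;
\item $V=\cofib(\rho)$ and $c(K)=\vcd_2K=\cd_2K(\sqrt{-1})$.
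\end{itemize}
In both cases $c$ is unchanged by passing to the perfect closure. It increases by
at most the transcendence degree in a finitely generated extension.

\begin{proposition}\label{prop:witt}
Let $L/K$ be a test pair with $K$ perfect and $c(K)<\infty$. Then
\[
\pi_i(V\wedge\Gm^n\wedge\kw_{L/K})(K)=0\qquad\text{for }n>i+c(K).
\]
\end{proposition}

\begin{proof}
For connective $E\in\SH(K)$, put
\[
\Phi_{i,n}(E)=\pi_i(V\wedge\Gm^n\wedge f_0E)(K).
\]
By (M1), this group vanishes for $i<0$ and depends only on $\tau_{\le i}E$. Call
$E$ \emph{good} if $\Phi_{i,n}(E)=0$ whenever $n>i+c(K)$. Good objects are closed
under extensions and suspension. Since
$\kw_{L/K}=f_0\tau_{\ge0}\KW_{L/K}$, it suffices to show that every homotopy
module of $\KW_{L/K}$ is good.

\emph{Step 1: the Witt sheaf.} Let $\W=\mathbf K^{MW}[\eta^{-1}]$ be the homotopy
module which is the Witt sheaf in every weight. Bachmann
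\cite[Theorem 17]{Bac17} shows that the zeroth homotopy module of $f_0\W$ is
given by the powers of the fundamental ideal $I$, and that the higher ones are
those of $\HZ/2$. With the Milnor conjecture \cite{Voe03}, this gives for $n\ge0$
\[
\pi_i(\Gm^n\wedge f_0\W)(K)=
\begin{cases}I^n(K)&i=0,\\ H^{n-i}(K,\Z/2)&i>0,\end{cases}
\]
where $H^*$ is Galois cohomology.

If $m>\cd_2K$, then $H^m(K,\Z/2)=0$. Also $I^m(K)=0$, by \cite{OVV} and the
Arason--Pfister theorem. So $\W$ is good in the first case.

If $m>\vcd_2K$, then these groups vanish for $K(\sqrt{-1})$. The long exact
sequence of the extension $K(\sqrt{-1})/K$ shows that
$\rho:H^m(K,\Z/2)\to H^{m+1}(K,\Z/2)$ is bijective. Moreover $I^m(K)$ is
torsion-free and $I^{m+1}(K)=2I^m(K)$ \cite[\S35]{EKM}, so
$\rho:I^m(K)\to I^{m+1}(K)$ is bijective. So $\W$ is good in the second case.

For a trivial pair, the homotopy modules of $\KW_{K/K}$ are $\W$ in degrees
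divisible by $4$ and zero otherwise. This finishes that case.

\emph{Step 2: quadratic pairs.} Let $p:\Spec L\to\Spec K$, with
$L=K[x]/(x^2-\delta)$. The functor $p_*p^*\simeq\Spec L_+\wedge-$ is $t$-exact
and commutes with $f_0$. So $p_*p^*\W$ is good, by Step 1 applied to the factors
of $L$.

Let $J\subset\W$ be the image of multiplication by $\langle1,-\delta\rangle$. We
determine the homotopy modules of $\KW_{L/K}$ by evaluating on finitely generated
extensions $K_1/K$. The odd Witt groups of the semisimple algebra $L\otimes_KK_1$
vanish. In even degrees we get the Witt group of Hermitian or skew-Hermitian
forms, and these are identified by scaling by $x$.

The rank one form $\langle1\rangle$, or $\langle x\rangle$, defines a map from
$\W$ to the corresponding $\eta$-periodic homotopy module. This map is surjective
because Hermitian forms diagonalize. By Jacobson's theorem, a Hermitian form is
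hyperbolic if and only if its trace form is \cite[Chapter 10, \S1]{Scha}. So the
kernel is the annihilator of $\langle1,-\delta\rangle$. Thus the even homotopy
modules are isomorphic to $J$, and it remains to show that $J$ is good.

Let $r$ be extension of scalars, and let $t$ be the Scharlau transfer for the
functional with $1\mapsto0$ and $x\mapsto1$. The transfer is natural on smooth
$K$-schemes and is linear over the Witt sheaf, so it is a map of homotopy
modules. The sequence
\[
\W\xrightarrow{\ r\ }p_*p^*\W\xrightarrow{\ t\ }\W
\xrightarrow{\langle1,-\delta\rangle}\W\xrightarrow{\ r\ }p_*p^*\W
\]
is exact. On a field in which $\delta$ is not a square, this is the Elman--Lam
exact triangle \cite[\S34]{EKM}. On the other fields it is immediate. Writing $R$
and $B$ for the images of $r$ and $t$, we get short exact sequences
\[
0\to B\to\W\to J\to0,\qquad
0\to R\to p_*p^*\W\to B\to0,\qquad
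0\to J\to\W\to R\to0 .
\]
Each of $J,B,R$ is thus a quotient of a good object by another of the three.

Let $n>i+c(K)$. The long exact sequences show that $\Phi_{i,n}$ of each of
$J,B,R$ injects into $\Phi_{i-1,n}$ of another of them. Since $\Phi_{i,n}=0$ for
$i<0$, induction on $i$ shows that all three are good.
\end{proof}

\begin{theorem}\label{thm:conv}
Let $X$ be a smooth $C_2$-scheme of dimension at most $d$.
\begin{enumerate}
\item If $c=\cd_2k<\infty$, then $F^n(X)$ is $(n-c-2d-1)$-connective.
\item If $\vcd_2k<\infty$, then for all $i$ and $\nu$ the tower
$\{\pi_i(F^n(X)/2^\nu)\}_n$ is pro-zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $V$ and $c=c(k)$ according to the case. Let $L/K$ be a test pair with $K$
finitely generated of transcendence degree at most $d-q$, where $0\le q\le d$.
Consider
\[
\map\big(T^q,(V\wedge\Gm^n\wedge\kw)_{L/K}\big)\simeq
\Sigma^{-q}(V\wedge\Gm^{n-q}\wedge\kw_{L/K})(K).
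\]
Since $h$ annihilates $\kw$, Lemma \ref{lem:perfect} lets us replace $K$ by its
perfect closure. By Proposition \ref{prop:witt}, the $i$-th homotopy group of
this spectrum vanishes when $n-q>(i+q)+(c+d-q)$. So the spectrum is
$(n-c-2d)$-connective. By Lemma \ref{lem:coniveau},
\begin{equation}\label{eq:conn}
(V\wedge\Gm^n\wedge\kw)(X)\quad\text{is $(n-c-2d-1)$-connective.}
\end{equation}
For $V=\one$, this and Lemma \ref{lem:compare} prove (1).

For (2), fix $i$ and put $A_n=\pi_i(\Gm^n\wedge\kw)(X)$. By \eqref{eq:conn},
$\rho:A_n\to A_{n+1}$ is bijective for large $n$. The transition map
$\eta:A_{n+1}\to A_n$ satisfies $\eta\rho=h-2=-2$, so for large $n$ it is twice an
isomorphism. Hence the towers $A_n/2^\nu$ and $A_n[2^\nu]$ are pro-zero. This
holds for every $i$, so the homotopy groups of $(\Gm^n\wedge\kw)(X)/2^\nu$ form
pro-zero towers. Lemma \ref{lem:compare} finishes the proof.
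\end{proof}

\begin{remark}
The coefficients in (2) cannot be omitted. For $X=\Spec\mathbb R$ with the
trivial action, the tower $\pi_0F^n(X)$ is eventually $I^n(\mathbb R)=2^n\Z$,
which has nonzero $\lim^1$.
\end{remark}

\section{The Spectral Sequence}\label{sec:ss}

We now assemble the results. We then use cdh descent to pass to singular schemes.

\begin{theorem}\label{thm:ss}
Let $X$ be a smooth $C_2$-scheme and let $s\ge0$. There is a natural spectral
sequence
\[
E_1^{n,i}=H_{C_2}^{\,n-2s-i+n\sigma,\;n-s}(X,\underline\Z)\ \Longrightarrow\
\pi_i(T^{-s}\wedge\kr)(X),\qquad n\ge0,
\]
with differentials $d_r:E_r^{n,i}\to E_r^{n+r,i-1}$. For $i\ge-s$ the abutment is
$GW_i^{[-s]}(X)$. The spectral sequence is multiplicative for $s=0$, and the
others are modules over that one.
\begin{enumerate}
\item If $\cd_2k<\infty$, it converges strongly.
\item If $\vcd_2k<\infty$, the corresponding spectral sequence with $\Z/2^\nu$
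coefficients converges strongly. Its abutment is $GW_i^{[-s]}(X;\Z/2^\nu)$ for
$i>-s$.
\end{enumerate}
In both cases the filtration on each group of the abutment is finite.
\end{theorem}

\begin{proof}
Apply $\map(T^s\wedge X_+,-)$ to the slice tower of $\kr$. Theorem
\ref{thm:slices} identifies the $E_1$-page and the products. For $i\ge-s$ the
object $\Sigma^iT^s\wedge X_+$ is very effective, so $\kr$ and $\KR$ agree on it.
By (K1), this identifies the abutment.

The object $T^s\wedge X_+$ is a retract of $(X\times(\mathbb P^1)^s)_+$. By
Theorem \ref{thm:conv}, the homotopy groups of the tower are therefore pro-zero
in each degree, with the stated coefficients. This implies strong convergence and
finiteness of the filtration.
\end{proof}

Given any $r,i\in\Z$, choose $s\ge0$ with $s\equiv-r\pmod4$ and $s>-i$. Thus every
group $GW_i^{[r]}(X)$ appears as an abutment. By (K3), so do all the Witt groups
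of $X$.

For a possibly singular $C_2$-scheme $\pi:X\to\Spec k$, put
$E(X)=\map(\one_X,\pi^*E)$. This extends the earlier notation, and it satisfies
equivariant cdh descent for every $E\in\SH^{C_2}(k)$ \cite[\S6]{Hoy17}. We define
the \emph{cdh Bredon motivic cohomology} of $X$ by applying this to the
suspensions of $\MZ$. By Carmody's base change theorem \cite[\S6]{Car},
$(T^r\wedge\KR)(X)$ is the homotopy Hermitian $K$-theory
$L_{\A^1}\mathbb GW^{[r]}(X)$.

\begin{theorem}\label{thm:sing}
Suppose that $k$ has characteristic zero. Then Theorem \ref{thm:ss} holds for
every quasi-projective $C_2$-scheme $X$, with cdh Bredon motivic cohomology on
the $E_1$-page and $L_{\A^1}\mathbb GW^{[-s]}$ in place of $GW^{[-s]}$.
\end{theorem}

\begin{proof}
Pull the tower $F^n$ back to $X$. Let $Q=\cofib(\kr\to\KR)$. We need two facts:
\begin{itemize}
\item $\pi_i(T^{-s}\wedge Q)(X)=0$ for $i\ge-s$;
\item the towers $\pi_i(T^{-s}\wedge F^n)(X)$ are pro-zero, with the relevant
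coefficients.
\end{itemize}
Both hold for smooth $X$, and we use induction on $\dim X$.

By cdh descent we may assume that $X$ is reduced. Functorial resolution of
singularities \cite{BM} gives an equivariant projective birational map $X'\to X$
with $X'$ smooth. It is an isomorphism outside an invariant closed subscheme $Z$
such that $Z$ and its preimage $Z'$ have smaller dimension than $X$. For every
$E$ we then have
\[
E(X)\simeq E(X')\times_{E(Z')}E(Z).
\]
Both facts pass to the pullback by the Mayer--Vietoris sequence.
\end{proof}

We end with two consistency checks against known computations.

\begin{example}
Both $\MZ^{C_2}$ and $\MZ^e$ are $\HZ$. The cells of $S^{n\sigma}$ show that
$(s_n\kr)^{C_2}$ is $\Gm^n\wedge\HZ$ tensored with the complex
\[
\Z\xleftarrow{\ 2\ }\Z\xleftarrow{\ 0\ }\Z\xleftarrow{\ 2\ }\cdots\leftarrow\Z
\]
in degrees $0,\dots,n$. This is the sum of the $\Sigma^{n+2j,n}\HZ/2$ for
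$0\le2j<n$, together with $\Sigma^{2n,n}\HZ$ when $n$ is even. These are the
slices of $\mathbf{kq}$ found in \cite{ARO}.
\end{example}

\begin{example}
Let $q$ be odd, $k=\mathbb F_q$, and $X=\Spec\mathbb F_{q^2}$ with its Galois
involution. For $n\ge1$, the weight $n$ motivic cohomology of $\mathbb F_q$ is
$\Z/(q^n-1)$, concentrated in degree one. Up to a shift by $n-1$, the homotopy of
$s_n\kr(X)$ is therefore the homology of
\[
\Z/(q^n-1)\xleftarrow{\ \mathrm{tr}\ }\Z/(q^{2n}-1)\xleftarrow{1-q^n}
\Z/(q^{2n}-1)\xleftarrow{1+q^n}\cdots\leftarrow\Z/(q^{2n}-1),
\]
placed in degrees $0,\dots,n$. This complex is exact except in degree $n$. The
spectral sequence collapses, and for $n\ge1$ it gives
\[
GW_{2n-1}(X)\cong\Z/(q^n-(-1)^n),\qquad GW_{2n}(X)=0 .
\]
This is Friedlander's computation for the finite unitary groups \cite{Fri}.
\end{example}

\end{document}
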